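\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bigO}[1]{\mathcal{O}(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{\textbf{A near-linear bound in Cereceda's conjecture \\ for planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$, let $R_k(G)$ be the graph on the proper $k$-colourings of $G$ in which an edge corresponds to changing the colour of one vertex.

A conjecture of Cereceda predicts that $R_7(G)$ has diameter $\bigO{n^2}$ whenever $G$ is a planar graph on $n$ vertices. The best bound so far is $\bigO{n^6}$, due to Bousquet and Heinrich. We confirm the prediction with the stronger bound $\bigO{n(\log n)^5}$, which is optimal up to the logarithmic factor. The same proof gives near-linear bounds for $5$-colourings of triangle-free planar graphs and for $4$-colourings of planar graphs of girth at least six. It also improves the known bounds for planar graphs with eight or nine colours.
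\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. By a $k$-colouring of a graph $G$ we mean an assignment of colours from $\{1, \dots, k\}$ to its vertices under which the two ends of every edge receive different colours. These colourings are the vertices of the reconfiguration graph $R_k(G)$, and two of them are joined when one arises from the other by recolouring a single vertex. A graph is $r$-degenerate if none of its non-empty subgraphs has minimum degree larger than $r$. We write $\operatorname{mad}(G)$ for the largest average degree of a non-empty subgraph of $G$.

Dyer, Flaxman, Frieze and Vigoda \cite{dyer} showed that $r + 2$ colours are enough to make the reconfiguration graph of an $r$-degenerate graph connected. Their argument gives paths of exponential length, and Cereceda \cite{cereceda} proposed that much shorter ones exist.

\begin{conjecture}\label{conj:cereceda}
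For each fixed $r$, the diameter of $R_{r+2}(G)$ is $\bigO{n^2}$ for all $r$-degenerate graphs $G$ on $n$ vertices.
\end{conjecture}

The conjecture is open for every $r \geq 2$; see \cite{cwy} for a recent account. Bousquet and Heinrich \cite{bh} proved the bound $\bigO{n^{r+1}}$, and they obtained a quadratic bound when there are at least $\frac{3}{2}(r+1)$ colours. With at least $2r + 2$ colours the diameter is linear, by a theorem of Bousquet and Perarnau \cite{bp}. More is known in terms of the average degree. If $d$ and $k \geq d + 1$ are integers and $\operatorname{mad}(G) \leq d - \epsilon$ for a fixed $\epsilon > 0$, then Feghali \cite{feghali} proved that $R_k(G)$ has diameter $\bigO{n (\log n)^{d-1}}$. Zheng and Lu \cite{zl} recently lowered the exponent of the logarithm to $\lfloor (d-1)/(k-d) \rfloor$.

Planar graphs are $5$-degenerate, so for this class Conjecture \ref{conj:cereceda} concerns seven colours. Their average degree can be arbitrarily close to six, and hence the bounds of \cite{feghali, zl} need at least eight colours. With ten colours, Dvo\v{r}\'ak and Feghali \cite{df1, df2} showed that the diameter is linear. For seven colours, Eiben and Feghali \cite{ef} gave the first subexponential bound, $2^{\bigO{\sqrt{n}}}$. It was superseded by the bound $\bigO{n^6}$ from \cite{bh}, which to our knowledge has not been improved. We prove the conjectured bound for seven colours, with almost a factor of $n$ to spare.

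\begin{theorem}\label{thm:planar}
If $G$ is a planar graph on $n \geq 2$ vertices, then the diameter of $R_7(G)$ is $\bigO{n (\log n)^5}$.
\end{theorem}

The diameter is always at least $n$, as one sees by permuting the colours cyclically. Theorem \ref{thm:planar} is the case $(d, g, k) = (6, 3, 7)$ of the following result.

\begin{theorem}\label{thm:main}
Let $(d, g)$ be one of $(6, 3)$, $(4, 4)$ and $(3, 6)$, and fix an integer $k \geq d + 1$. Let $G$ be a planar graph of girth at least $g$ on $n \geq 2$ vertices. Then any $k$-colouring of $G$ can be transformed into any other in such a way that each vertex is recoloured
\[
\mathcal{O}\Big( (\log n)^{\lfloor (d-1)/(k-d) \rfloor} \Big)
\]
times.
\end{theorem}

In other words, for these three classes the bound of Zheng and Lu holds without the gap $\epsilon$. Table \ref{table} lists the cases in which this improves on the best bound we know of. The quadratic bound for triangle-free planar graphs with five colours was also left open in \cite{bh}.

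\begin{table}[ht]
\centering
\begin{tabular}{l c l l}
\hline
Planar graphs & $k$ & Earlier bound & Theorem \ref{thm:main} \\
\hline
all & $7$ & $\bigO{n^6}$ \cite{bh} & $\bigO{n (\log n)^5}$ \\
all & $8$ & $\bigO{n (\log n)^6}$ \cite{feghali} & $\bigO{n (\log n)^2}$ \\
all & $9$ & $\bigO{n (\log n)^3}$ \cite{zl} & $\bigO{n \log n}$ \\
triangle-free & $5$ & $\bigO{n^4}$ \cite{bh} & $\bigO{n (\log n)^3}$ \\
triangle-free & $6$ & $\bigO{n (\log n)^4}$ \cite{feghali} & $\bigO{n \log n}$ \\
girth at least six & $4$ & $\bigO{n^3}$ \cite{bh} & $\bigO{n (\log n)^2}$ \\
\hline
\end{tabular}
\caption{Upper bounds on the diameter of $R_k(G)$.}\label{table}
\end{table}

We outline the proof for seven colours. The method of \cite{feghali} would suffice if every planar graph could be dismantled in $\bigO{\log n}$ rounds by deleting vertices of degree at most five. This is not so \cite{bp}, but the only obstacle turns out to be large triangulated regions in which all degrees are six. In each such region we select well-spread vertices and give two neighbours of each of them the same colour. The selected vertices then behave as if they had degree five, and the whole region can be dismantled in a bounded number of rounds. The pairs have to be coloured one after another, and each step may disturb the vertices deleted in earlier rounds. Planarity keeps this cheap: a connected set of such vertices that touches the region lies in a triangular face, so it is disturbed only a bounded number of times.

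Several of these ideas come from elsewhere. Giving two neighbours of a vertex the same colour goes back to Lov\'asz's proof of Brooks' theorem \cite{lovasz}, and Eiben and Feghali \cite{ef} exploit such pairs at vertices of degree six. Bousquet, Feuilloley, Heinrich and Rabie \cite{bfhr} showed how to spread recolourable vertices through a graph of bounded degree by local changes; see also \cite{cambie}. Decompositions with logarithmically many rounds that remove suitable vertices of degree six as well appear in distributed algorithms for $6$-colouring planar graphs \cite{abbe, cm}.

\section{Proof of Theorem \ref{thm:main}}

We fix $d$, $g$ and $k$ as in Theorem \ref{thm:main}, except in Lemma \ref{lem:layers}, where $k$ is arbitrary. All implicit constants depend on $k$ only. A \emph{recolouring sequence} is a walk in $R_k(G)$, and its \emph{cost} is the largest number of times that it recolours any one vertex. A \emph{run} in a list of recolouring steps is a block of consecutive steps that all assign the same colour. A set $B$ of colours is \emph{absent} from a set $W$ of vertices if no vertex of $W$ has a colour in $B$. To \emph{clear $B$ from $W$} is to reach a colouring in which $B$ is absent from $W$, while recolouring only vertices of $W$.

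An \emph{$r$-layering} of \emph{height} $t \geq 1$ of a set $W \subseteq V(G)$ is a partition of $W$ into independent, possibly empty, sets $V_1, \dots, V_t$ such that each $v \in V_i$ has at most $r$ neighbours in $G$ outside $V_{\leq i} = V_1 \cup \dots \cup V_i$. These neighbours are the \emph{parents} of $v$; they include all neighbours of $v$ outside $W$. Such a layering restricts to an $r$-layering of each set $V_{\leq i}$, and of each component of $G[V_{\leq i}]$.

Our first lemma is essentially known. The method is that of Bousquet and Heinrich \cite{bh}, adapted to layerings by Feghali \cite{feghali} for $a = 1$ and by Zheng and Lu \cite{zl} for all $a$, and the base case is the argument of Bousquet and Perarnau \cite{bp}. We include a proof because we need the intermediate statement (ii).

\begin{lemma}\label{lem:layers}
Let $r \geq 0$ and $a \geq 1$ be integers, let $k = r + a + 1$ and let $e = \lfloor r/a \rfloor$. Let $\alpha$ be a $k$-colouring of a graph $G$, let $V_1, \dots, V_t$ be an $r$-layering of $W \subseteq V(G)$, and let $B$ be a set of $a$ colours. Starting from $\alpha$, the following hold.
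\begin{itemize}
\item[(i)] We can clear $B$ from $W$ at cost $\bigO{t^e}$.
\item[(ii)] If $e \geq 1$, $0 \leq s \leq t$ and some set of $a$ colours is absent from $V_{\leq t - s}$, then we can clear $B$ from $W$ at cost $\bigO{(s+1)t^{e-1}}$.
\item[(iii)] We can reach any $k$-colouring $\beta$ that agrees with $\alpha$ outside $W$ at cost $\bigO{t^e}$, recolouring only vertices of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix $a$ and use induction on $r$. Suppose first that $r < a$, so that $e = 0$ and $k \geq 2r + 2$. For (iii), start with $G - W$ and the empty sequence, and put back the vertices of $W$ one at a time, from $V_t$ down to $V_1$. We keep the cost at most $r + 1$. When $v$ is put back, the neighbours of $v$ that are present are its parents, and at most $r(r+1)$ steps recolour them. Whenever one of these steps is about to assign the current colour of $v$, we first give $v$ a colour that is not on $v$ or its parents and is not assigned in any of the following $r$ steps that recolour parents of $v$. This excludes at most $2r + 1$ colours. Among any $r + 1$ consecutive steps on its parents, at most one forces $v$ to move, so $v$ is recoloured at most $r$ times. A final step gives it the colour $\beta(v)$. This proves (iii). For (i), colour $W$ greedily from $V_t$ down to $V_1$ with the $r + 1$ colours outside $B$, and apply (iii) to the resulting colouring.

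Now let $r \geq a$. Suppose that a set $A$ of $a$ colours is absent from $W$. To \emph{fill $W$ with $A$}, go through the vertices from $V_t$ down to $V_1$, and give each one the smallest colour of $A$ that is not on its parents, if there is such a colour. Each step is proper, because the other neighbours of the vertex lie in lower layers and do not yet use $A$. Let $Y$ be the set of all vertices of $G$ that now have a colour in $A$. Every vertex of $W \setminus Y$ has at least $a$ parents in $Y$. Hence $W \setminus Y$ has an $(r - a)$-layering of height $t$ in $G - Y$, and $G - Y$ is coloured with the $(r - a) + a + 1$ colours outside $A$. The induction hypothesis therefore applies to $G - Y$, with $e - 1$ in place of $e$. The sequences that it provides avoid $A$, so they are also valid in $G$.

We first prove (ii) for $s = 0$. Let $A$ be the absent set. If $A \cap B = \emptyset$, fill $W$ with $A$ and then clear $B$ from $W \setminus Y$ by induction, at cost $\bigO{t^{e-1}}$. If $A$ and $B$ differ in just one colour then, as $k \geq 2a + 1$, some set of $a$ colours is disjoint from both, and two such operations suffice. In general we exchange one colour at a time, using at most $2a$ such operations.

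For general $s$, first clear $B$ from $V_{\leq t-s}$ by the case $s = 0$. Then treat $i = t - s + 1, \dots, t$ in turn, assuming that $B$ is absent from $V_{\leq i-1}$. For each $v \in V_i$ choose a colour $c_v \notin B$ that is not on its parents. For each colour $c \notin B$ in turn, clear from $V_{\leq i-1}$ some set of $a$ colours containing $c$, and then give colour $c$ to all $v \in V_i$ with $c_v = c$. Finally clear $B$ from $V_{\leq i-1}$ again. Now $B$ is absent from $V_{\leq i}$. Each value of $i$ uses the case $s = 0$ at most $k$ times, and (ii) follows. Taking $s = t$ gives (i).

For (iii), clear $B$ from $W$ in both $\alpha$ and $\beta$, and then fill $W$ with $B$ in both. The choices made while filling depend only on the colours outside $W$. So the two resulting colourings have the same set $Y$ and agree on it, and the induction hypothesis for $G - Y$ joins them.
\end{proof}

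The next lemma uses one vertex with a colour to spare to give two other vertices the same colour.

\begin{lemma}\label{lem:local}
Let $\alpha$ be a $k$-colouring of a graph $H$. Let $S$ be a set of vertices of degree at most $d$ in $H$ such that $H[S]$ is connected, and let $x, y \in S$ be non-adjacent vertices all of whose neighbours are in $S$. Suppose that some $u \in S$ has degree at most $d - 1$, or has two neighbours outside $S$ of the same colour. Then we can give colour $k$ to both $x$ and $y$ by recolouring only vertices of $S$, in a number of steps bounded in terms of $k$ and $|S|$.
\end{lemma}

\begin{proof}
If $u$ has two neighbours outside $S$ of the same colour, delete the edge from $u$ to one of them. This does not change which recolourings of vertices of $S$ are proper. So we may assume that $u$ has degree at most $d - 1$. Order $S$ by non-decreasing distance from $u$ in $H[S]$. Every vertex other than $u$ has an earlier neighbour, so putting one vertex in each layer gives a $(d-1)$-layering of $S$.

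Now uncolour $S$, give colour $k$ to $x$ and $y$, and colour the rest of $S$ greedily, which is possible since $k > d$. By Lemma \ref{lem:layers}(iii), the colouring obtained can be reached from $\alpha$ as required.
\end{proof}

We turn to the structure of plane graphs. Let $H$ be a plane graph of girth at least $g$, not necessarily connected. A face of $H$ is \emph{short} if its entire boundary is a cycle of length $g$. A vertex is \emph{low} if its degree is at most $d - 1$, and it is \emph{flat} if its degree is $d$ and all faces incident with it are short. Let $D(v)$ be the set of vertices at distance at most $4$ from $v$, and call $v$ \emph{deep} if every vertex of $D(v)$ is flat. Let $Z$ be the union of the sets $D(v)$ over all deep vertices $v$. The vertex sets of the components of $H[Z]$ are the \emph{plates} of $H$. Thus all vertices of a plate are flat, no edge joins two different plates, and each plate is the union of the sets $D(v)$ over its deep vertices $v$.

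\begin{lemma}\label{lem:euler}
There is a constant $C$ with the following property. If $H$ is a non-empty plane graph of girth at least $g$ with $p$ low vertices, then $p \geq 1$ and at most $Cp$ vertices of $H$ lie in no plate.
\end{lemma}

\begin{proof}
If $H$ is a forest, then at least half of its vertices have degree at most $2$, and these are low. So assume that $H$ contains a cycle. Then the boundary of every face $f$ contains a cycle. Hence $\ell(f) \geq g$, where $\ell(f)$ is the number of edges on the boundary of $f$, with bridges counted twice. Since $1/d + 1/g = 1/2$, Euler's formula gives
\[
\sum_{v} \Big( \frac{\deg(v)}{d} - 1 \Big) + \sum_{f} \Big( \frac{\ell(f)}{g} - 1 \Big) = |E(H)| - |V(H)| - |F(H)| < 0,
\]
where $F(H)$ is the set of faces. The only negative terms on the left come from low vertices, and each is at least $-1$. So $p \geq 1$ and the positive terms add up to less than $p$. For positive integers $x > q$ with $q \leq 6$ we have $x \leq (q+1)(x - q) \leq 42(x/q - 1)$. Therefore
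\[
\sum_{v \colon \deg(v) > d} \deg(v) + \sum_{f \colon \ell(f) > g} \ell(f) \leq 42p.
\]
A face with $\ell(f) = g$ that is not short is incident with an isolated vertex, so there are at most $p$ such faces. It follows that $\bigO{p}$ vertices of degree $d$ are incident with a face that is not short. Altogether there are $\bigO{p}$ non-flat vertices, and their degrees add up to $\bigO{p}$.

A flat vertex that is not deep is joined to a nearest non-flat vertex $z$ by a path of length at most $4$ on which all vertices but $z$ are flat. Each $z$ accounts in this way for at most $(1 + 5 + 5^2 + 5^3)\deg(z)$ vertices. So only $\bigO{p}$ vertices are not deep, and every deep vertex lies in a plate.
\end{proof}

It follows that logarithmically many rounds suffice to dismantle a plane graph if plates may be deleted along with low vertices.

\begin{lemma}\label{lem:partition}
Let $G$ be a plane graph of girth at least $g$ on $n \geq 2$ vertices. There is a partition $R_1, \dots, R_m$ of $V(G)$ with $m = \bigO{\log n}$ that has the following property. Let $G_i$ be the plane subgraph induced by $R_i \cup \dots \cup R_m$, and let $L_i$ be the set of low vertices of $G_i$. Then for each $i$ there is an index $j(i) \leq i$ such that $R_i$ is the disjoint union of $L_i$ and some plates of $G_{j(i)}$, each of which has a neighbour in $L_i$.
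\end{lemma}

\begin{proof}
We delete the sets $R_1, R_2, \dots$ in phases. Suppose that a phase starts with the non-empty graph $G_j$, and let $p = |L_j|$. For $i = j, j + 1, \dots$, put $j(i) = j$ and let $R_i$ consist of $L_i$ and all plates of $G_j$ that have not yet been deleted and have a neighbour in $L_i$. As soon as we arrive at a graph $G_i$ with $|L_i| \leq p/2$, the phase ends. If this graph is non-empty, it starts the next phase.

During the phase, a plate of $G_j$ that has not been deleted has lost none of its neighbours, since distinct plates are non-adjacent. So its vertices still have degree $d$. The sets $L_i$ deleted in the phase are therefore disjoint from all plates of $G_j$. They are also pairwise disjoint, and each has more than $p/2$ vertices. By Lemma \ref{lem:euler} there are fewer than $2C$ of them. The number of low vertices at least halves from the start of one phase to the start of the next, and it is positive while the graph is non-empty. Hence there are at most $1 + \log_2 n$ phases.
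\end{proof}

The next two lemmas select the pairs of vertices that will be given the same colour.

\begin{lemma}\label{lem:pair}
Let $v$ be a deep vertex of a plane graph $H$ of girth at least $g$. Then $v$ has two non-adjacent neighbours $x_v$ and $y_v$ such that $D(v) \setminus \{x_v, y_v\}$ induces a connected graph.
\end{lemma}

\begin{proof}
If $g = 3$, let $x$ and $y$ be any two non-adjacent neighbours of $v$; they exist because $H$ contains no $K_5$. If $g = 4$, let $x$ and $y$ be opposite in the cyclic order of the four neighbours of $v$. If $g = 6$, let $x$ and $y$ be any two neighbours of $v$. In the last two cases $x$ and $y$ are non-adjacent because $H$ has no triangle.

Let $J = H[D(v) \setminus \{x, y\}]$. Every component of $J$ contains a neighbour of $x$ or of $y$, and $v$ is adjacent to both. By symmetry, it is enough to show that all neighbours of $x$ lie in one component of $J$. Let $z_1 = v, z_2, \dots, z_d$ be these neighbours in cyclic order, with indices modulo $d$. The face between $xz_i$ and $xz_{i+1}$ is bounded by a $g$-cycle $F_i$, and these $d$ cycles are distinct. Each $F_i - x$ is a path from $z_i$ to $z_{i+1}$. Its vertices are within distance $3$ of $x$, so they lie in $D(v)$. We are therefore done if $y$ lies on at most one of $F_1, \dots, F_d$.

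To check this, note that if a path $w_1w_2w_3$ lies on the boundary of a short face, then the edges $w_2w_1$ and $w_2w_3$ are consecutive around $w_2$, and the face occupies an angle between them. If $w_2$ has degree at least $3$, there is at most one such face.
\begin{itemize}
\item If $g = 3$, then $y$ lies on no $F_i$, because it is not adjacent to $x$.
\item If $g = 4$ and $y$ lies on $F_i$, then $F_i = x z_i y z_{i+1}$. As $vx$ and $vy$ are not consecutive around $v$, we have $i \in \{2, 3\}$. The cycles $F_2$ and $F_3$ cannot both contain the path $x z_3 y$, because $z_3$ has degree $4$.
\item If $g = 6$ and $y$ lies on $F_i$, then $F_i$ contains a path of length at most $3$ from $x$ to $y$. By the girth condition this path is $xvy$. As $v$ has degree $3$, this happens for at most one $i$.
\end{itemize}
So we can take $x_v = x$ and $y_v = y$.
\end{proof}

For a plate $Q$ of $H$, fix a maximal set $M$ of deep vertices of $Q$ such that the sets $D(v)$, $v \in M$, are pairwise disjoint. We call the vertices of $M$ the \emph{centres} of $Q$. For each centre $v$, fix $x_v$ and $y_v$ as in Lemma \ref{lem:pair} and call them the \emph{pins} of $v$. Let $Q^\circ$ be the set of vertices of $Q$ that are not pins. The only pins in $D(v)$ are $x_v$ and $y_v$, and all their neighbours in $H$ lie in $D(v) \setminus \{x_v, y_v\} \subseteq Q^\circ$.

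\begin{lemma}\label{lem:plate}
Let $Q$ be a plate of a plane graph $H$ of girth at least $g$.
\begin{itemize}
\item[(i)] Every vertex of $Q^\circ$ is at distance $\bigO{1}$ in $H[Q^\circ]$ from a centre.
\item[(ii)] Suppose that, in a $k$-colouring of $H$, both pins of some centre of $Q$ have colour $k$. Then we can give colour $k$ to all pins of $Q$ at cost $\bigO{1}$, recolouring only vertices of $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
In $H[Q]$, every vertex is within distance $4$ of a deep vertex. By the maximality of $M$, every deep vertex is within distance $8$ of a centre. So every vertex is within distance $12$ of a centre.

Consider a path in $H[Q]$ with both ends in $Q^\circ$. If it passes through a pin of $v$, then the vertices just before and after this pin lie in $D(v) \setminus \{x_v, y_v\}$, which is a connected subset of $Q^\circ$ of size $\bigO{1}$. So each pin can be bypassed by a detour of bounded length. Hence two vertices of $Q^\circ$ at distance $\bigO{1}$ in $H[Q]$ are also at distance $\bigO{1}$ in $H[Q^\circ]$. This proves (i).

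Call two centres \emph{close} if their distance in $H[Q]$ is at most $25$. Centres nearest to the two ends of an edge of $H[Q]$ are equal or close. As $H[Q]$ is connected, we can order the centres, starting with the one given in (ii), so that each later centre $v$ is close to an earlier centre $u$. Let $S_v$ consist of $D(v)$ and the vertices of a shortest path from $u$ to $v$ in $H[Q^\circ]$. This set is connected, has size $\bigO{1}$, and contains no pins other than $x_v$ and $y_v$.

We treat the centres in this order. When we come to $v$, the vertex $u \in S_v$ has two neighbours $x_u, y_u \notin S_v$ of colour $k$. By Lemma \ref{lem:local}, we can give colour $k$ to $x_v$ and $y_v$ in $\bigO{1}$ steps inside $S_v$, and no other pin is affected. Each $S_v$ lies within bounded distance of $v$ in $H[Q]$, a graph of maximum degree at most $d$. So every vertex belongs to $\bigO{1}$ of the sets $S_v$, and the total cost is $\bigO{1}$.
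\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r = d - 1$, $a = k - d$ and $e = \lfloor r/a \rfloor$, and fix a plane embedding of $G$. By Lemma \ref{lem:euler}, $G$ is $r$-degenerate, so $V(G)$ has an $r$-layering with one vertex in each layer. If $e = 0$, the theorem thus follows from Lemma \ref{lem:layers}(iii). Assume from now on that $e \geq 1$.

Take $R_i$, $G_i$, $L_i$ and $j(i)$, for $1 \leq i \leq m$, from Lemma \ref{lem:partition}. By the plates of $R_i$ we mean the plates of $G_{j(i)}$ that make up $R_i \setminus L_i$. Their centres, their pins and the sets $D(v)$ are taken in $G_{j(i)}$. Let $X$ be the set of all these pins, over all $i$, and put
\[
U_i = R_i \setminus X, \qquad W_i = U_1 \cup \dots \cup U_i, \qquad W_0 = \emptyset.
\]
Every vertex of $R_i$ has degree at most $d$ in $G_i$. The neighbours in $G_{j(i)}$ of a pin in $R_i$ all lie in its plate, and hence in $R_i$. It follows that, for every $i$,
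\begin{equation}\label{eq:pins}
\text{no pin in $R_1 \cup \dots \cup R_{i-1}$ has a neighbour in $G_i$.}
\end{equation}

Let $G^*$ be obtained from $G$ by deleting the edge $vy_v$ for every centre $v$. The edge $vx_v$ is kept. So if all pins in $R_1 \cup \dots \cup R_i$ have colour $k$, then any recolouring of a vertex of $W_i$ that is proper in $G^*$ is also proper in $G$. We shall apply Lemma \ref{lem:layers} to subsets of $W_i$ in $G^*$ only in this situation.

\begin{claim}\label{claim:layering}
There is a constant $b$ such that $W_m$ has an $r$-layering of height $bm$ in $G^*$ in which, for each $i$, the first $bi$ layers form $W_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:layering}]
For $u \in U_i$, let $\delta(u)$ be the distance in $G[U_i]$ from $u$ to the set consisting of $L_i$ and the centres in $R_i$. By Lemma \ref{lem:plate}(i), $\delta(u) = \bigO{1}$. As $G[U_i]$ has maximum degree at most $d$, it has a $(d+1)$-colouring $\psi$. Group the vertices of $U_i$ according to the pair $(\delta(u), \psi(u))$, and order the groups lexicographically. Allowing empty groups, this splits $U_i$ into $b$ independent sets, for some constant $b$. List the sets for $U_1$ first, then those for $U_2$, and so on.

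By (\ref{eq:pins}), all parents of a vertex $u \in U_i$ lie in $G_i$, where $u$ has at most $d$ neighbours. If $u \in L_i$, then it has at most $d - 1$ neighbours there. If $u$ is a centre, then its edge to $y_u$ is missing from $G^*$. Otherwise $u$ has a neighbour $u' \in U_i$ with $\delta(u') < \delta(u)$, and $u'$ is not a parent. In each case $u$ has at most $d - 1 = r$ parents.
\end{proof}

Let $t = bm$, so that $t = \bigO{\log n}$, and fix a set $B$ of $a$ colours. Call a $k$-colouring of $G$ \emph{$i$-good} if all pins in $R_1 \cup \dots \cup R_i$ have colour $k$ and $B$ is absent from $W_i$. Every colouring is $0$-good, and an $i$-good colouring is $i'$-good for all $i' \leq i$. The following claim extends recolouring sequences from $G_j$ to $G$.

\begin{claim}\label{claim:lift}
Let $\gamma$ be a $(j-1)$-good colouring, and let $\sigma$ be a recolouring sequence of $G_j$ that starts from the restriction of $\gamma$. Suppose that, for each component $K$ of $G[W_{j-1}]$, the list of those steps of $\sigma$ that recolour a neighbour of $K$ splits into $\bigO{1}$ runs. Then from $\gamma$ we can reach, at cost $\bigO{t^{e-1}}$ plus the cost of $\sigma$, a $(j-1)$-good colouring that agrees on $G_j$ with the last colouring of $\sigma$.
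\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lift}]
We perform the steps of $\sigma$ in order. Between steps we maintain, for each component $K$ of $G[W_{j-1}]$, that some set of $a$ colours is absent from $K$; the set may depend on $K$. Suppose that the next step gives colour $c$ to $u$. For each component $K$ that contains a neighbour of $u$ and on which $c$ appears, clear from $K$ a set of $a$ colours containing $c$. By Claim \ref{claim:layering} and Lemma \ref{lem:layers}(ii) with $s = 0$, this costs $\bigO{t^{e-1}}$ and changes nothing outside $K$. By (\ref{eq:pins}), all neighbours of $u$ outside $G_j$ lie in $W_{j-1}$, so the step is now proper in $G$.

A component $K$ is treated at most once for each of its runs, because $c$ stays absent from $K$ until a neighbour of $K$ is to receive a different colour. At the end, we apply Lemma \ref{lem:layers}(ii) once more to each component, to clear $B$ from it.
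\end{proof}

\begin{claim}\label{claim:round}
For $1 \leq i \leq m$, every $(i-1)$-good colouring can be transformed into an $i$-good colouring at cost $\bigO{t^{e-1}}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:round}]
There are three steps, each of cost $\bigO{t^{e-1}}$.

\medskip
\noindent\emph{Step 1: one pair of pins in each plate.}
For each plate $Q$ of $R_i$, choose an edge $uw$ with $u \in L_i$ and $w \in Q$. As $u \notin Q$, the vertex $w$ is not a pin. By Lemma \ref{lem:plate}(i), a path of bounded length in $Q^\circ$ joins $w$ to a centre $v$. Let $S_Q$ consist of $u$, this path and $D(v)$. Its only pins are $x_v$ and $y_v$. By Lemma \ref{lem:local}, from any $k$-colouring of $G_i$ we can give colour $k$ to $x_v$ and $y_v$ in $\bigO{1}$ steps inside $S_Q$.

We schedule these steps so that they form few runs. Each $S_Q$ has $\bigO{1}$ vertices, all of degree at most $d$ in $G_i$, and each vertex lies in at most $d$ of these sets. So each $S_Q$ meets or is adjacent to $\bigO{1}$ others. We can therefore divide the sets into $\bigO{1}$ classes, such that the sets in a class are pairwise disjoint and non-adjacent. Treat the classes one after another. The sequences for the sets in one class do not interact, so we may perform the first steps of all of them, sorted by the colour assigned, then the second steps, sorted in the same way, and so on. The result is a recolouring sequence of $G_i$ that has cost $\bigO{1}$ and splits into $\bigO{1}$ runs. Every sublist of its steps then also splits into $\bigO{1}$ runs. Claim \ref{claim:lift} with $j = i$ gives an $(i-1)$-good colouring in which every plate of $R_i$ has a centre with both pins coloured $k$.

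\medskip
\noindent\emph{Step 2: the remaining pins.}
Let $j = j(i)$. Apply Lemma \ref{lem:plate}(ii) in $G_j$ to each plate of $R_i$ in turn. We obtain a recolouring sequence $\sigma$ of $G_j$, of cost $\bigO{1}$, after which all pins in $R_i$ have colour $k$. It recolours only vertices of $R_i$ that are flat in $G_j$.

Let $K$ be a component of $G[W_{j-1}]$. Since $K$ is connected and disjoint from $G_j$, it is drawn inside a single face $f$ of $G_j$, and all its neighbours in $G_j$ are incident with $f$. If $\sigma$ recolours one of these neighbours, then that neighbour is flat in $G_j$, so $f$ is short and $K$ has at most $g$ neighbours in $G_j$. In any case, only $\bigO{1}$ steps of $\sigma$ recolour a neighbour of $K$. So Claim \ref{claim:lift} applies to $\sigma$. The colouring that it gives is $(j-1)$-good and is unchanged on $R_j \cup \dots \cup R_{i-1}$. It is therefore $(i-1)$-good, and all pins in $R_i$ have colour $k$.

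\medskip
\noindent\emph{Step 3: clearing $B$.}
Now all pins in $R_1 \cup \dots \cup R_i$ have colour $k$, and $B$ is absent from all but the last $b$ layers of $W_i$. By Lemma \ref{lem:layers}(ii), applied in $G^*$ with $s = b$, we can clear $B$ from $W_i$ at cost $\bigO{t^{e-1}}$. The resulting colouring is $i$-good.
\end{proof}

Finally, take any two $k$-colourings of $G$. Applying Claim \ref{claim:round} for $i = 1, \dots, m$, we transform each of them into an $m$-good colouring at cost $\bigO{m t^{e-1}} = \bigO{t^e}$. The two $m$-good colourings both give colour $k$ to every vertex of $X = V(G) \setminus W_m$. By Claim \ref{claim:layering} and Lemma \ref{lem:layers}(iii), applied in $G^*$, they are joined by a sequence of cost $\bigO{t^e}$. Since recolouring sequences are reversible and $t = \bigO{\log n}$, the theorem follows.
\end{proof}

\section{Final remarks}

Our results settle Conjecture \ref{conj:cereceda} for planar graphs with $r = 5$, for triangle-free planar graphs with $r = 3$, and for planar graphs of girth at least six with $r = 2$. They do not cover every planar graph at its own degeneracy. For example, they say nothing about $6$-colourings of arbitrary $4$-degenerate planar graphs.

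We also do not know whether the logarithmic factor in Theorem \ref{thm:planar} is needed. Dvo\v{r}\'ak and Feghali \cite{df1} asked for the least number of colours that guarantees a linear diameter for planar graphs, and the answer may be seven.

\begin{problem}
Is the diameter of $R_7(G)$ linear in $n$ for planar graphs $G$ on $n$ vertices?
\end{problem}

The graphs in Theorem \ref{thm:main} satisfy $\operatorname{mad}(G) < d$, and it is natural to ask whether this condition alone is enough. For $d = 2$ it is not, since $R_3(G)$ has quadratic diameter when $G$ is a path \cite{bjlpp}. For larger $d$, one would need in particular a substitute for Step 2 in the proof of Claim \ref{claim:round}, where the embedding bounds the number of recoloured neighbours of each component.

\begin{problem}
Let $d \geq 3$ be an integer. Is there a constant $c$ such that $R_{d+1}(G)$ has diameter $\bigO{n (\log n)^c}$ for all graphs $G$ on $n$ vertices with $\operatorname{mad}(G) < d$?
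\end{problem}

\end{document}
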